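\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of Bell's dichotomy]{A short proof of Bell's dichotomy
for prime Goldie algebras of quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell proved that, over an uncountable field, quadratic growth forces a
finitely generated prime Goldie algebra to be primitive unless it satisfies a
polynomial identity. We give a shorter proof with fewer prerequisites. It rests
on the observation that, for any square matrix $x$, some nonzero left ideal of
the matrix ring contains no nonzero commutator with $x$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the effect of slow growth on the simple modules of an
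algebra. Let $A$ be a finitely generated algebra over a field $k$. By a
\emph{frame} of $A$ we mean a finite-dimensional generating subspace $V$ that
contains $1$. The algebra has \emph{quadratic growth} when $\dim_k V^n$ lies
between two positive constant multiples of $n^2$ for all $n\ge1$. Its
\emph{Gelfand-Kirillov dimension} (GK dimension),
\[
\GK A=\limsup_{n\to\infty}\frac{\log\dim_kV^n}{\log n},
\]
is then equal to $2$. Neither notion depends on the frame.

An algebra is \emph{primitive} if it has a faithful simple left module, and it
is \emph{PI} if it satisfies a polynomial identity. Small asked whether a
finitely generated prime noetherian algebra of GK dimension two must have one of
these two properties. Artin and Stafford \cite{AS} obtained this dichotomy for
graded domains of GK dimension two generated in degree one. Farkas and Small
\cite{FS} proved it for finitely generated semiprimitive algebras over an
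uncountable field whose nonzero ideals all have finite codimension. The result
we reprove is due to Bell \cite[Theorem 1.1]{Be}.

\begin{thm}[Bell]\label{thm:main}
A finitely generated prime Goldie algebra of quadratic growth over an
uncountable field is primitive or PI.
\end{thm}

We keep Bell's strategy. One passes to a non-PI subdomain $R$, bounds the number
of its prime images of GK dimension one by measuring the quotient $R/[x,R]$ for
a transcendental element $x$, and finishes with a cardinality argument. We
simplify the proof in three places.

The main change is in the contribution of each prime image to $R/[x,R]$. Bell
estimates the growth of the centre of the image, multiplies central elements by
a complement to the commutators, and separates the primes by further central
elements \cite[Lemmas 2.3 and 2.4, Remark 2.6]{Be}. We observe instead that
the commutators with $x$ miss an entire left ideal (Lemma \ref{lem:matrix}).
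The required estimate is then just the fact that an infinite-dimensional cyclic
module grows at least linearly. The same observation separates the primes.

Second, Bell bounds the growth of the centralizer of $x$ by appealing to
Smoktunowicz's theorem on centralizers \cite{Sm}. We need only that finitely
generated subalgebras of the centralizer are PI. This follows from the same
inequality that gives the bound, applied one more time.

Third, we do not count height one primes, and we do not treat domains and prime
Goldie algebras separately. We produce one transcendental element that is
algebraic in every proper image of $R$, and apply Amitsur's resolvent argument
\cite{Am} to it directly in $A$, in the manner of \cite{FS}. This removes the
appeals in \cite{Be} to the Small-Stafford-Warfield theorem on semiprime
algebras \cite{SSW}, to finiteness of the set of minimal primes in a finitely
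generated PI algebra, and to Braun's nilpotence theorem \cite{Br}. A
primitivity criterion using an element of this kind was given by Moskowicz
\cite{Mo}, for algebraically closed fields and by way of height one primes.

Apart from textbook material, the only result we quote is the theorem of Small
and Warfield on prime algebras of GK dimension one, which \cite{Be} also uses.
Section 2 contains the proof. Section 3 records what else it gives.

\section{Dichotomy}

Algebras have an identity, which their subalgebras share. We put $V^0=k$ and
$[x,U]=\{xu-ux: u\in U\}$, and we write $Q(B)$ for the Goldie quotient ring of a
prime Goldie algebra $B$. We use the following standard facts, valid over any
field.

\begin{enumerate}
\item[(A)] A domain $B$ of finite GK dimension is Goldie, so $Q(B)$ is a division
algebra \cite[Proposition 4.13]{KL}. If $B$ is PI, then $Q(B)$ is
finite-dimensional over its centre, by Posner's theorem \cite[Chapter 13]{MR}.

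\item[(B)] A nonzero ideal $I$ of a prime Goldie algebra $B$ contains a regular
element, and hence $\GK B/I\le \GK B-1$ \cite[Proposition 3.15]{KL}.

\item[(C)] (Small and Warfield \cite{SW}.) A finitely generated prime algebra $B$
with $\GK B\le1$ is a finite module over its centre $Z$, and so is PI. Suppose
that $B$ is infinite-dimensional. Then $Z$ is a finitely generated domain of
Krull dimension one, by the Artin-Tate lemma. Consequently $B$ is noetherian, it
is not primitive (Kaplansky's theorem), and $Q(B)=BF$ is central simple over the
fraction field $F$ of $Z$. If the base field is algebraically closed, then
$Q(B)\cong M_d(F)$ for some $d$ (Tsen's theorem).

\item[(D)] (Faith and Utumi \cite[Theorem 3.2.6]{MR}.) If $B$ is prime Goldie,
then $Q(B)$ can be identified with a matrix ring $M_m(D)$ over a division
algebra in such a way that $D=Q(B\cap D)$. Here $D$ is viewed as the ring of
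scalar matrices.
\end{enumerate}

Our first lemma will be used twice: once for centralizers, and once to pass from
a prime Goldie algebra to a domain.

\begin{lem}\label{lem:local}
Let $S$ be a domain of finite GK dimension whose finitely generated subalgebras
are all PI. Then every finitely generated subalgebra $B$ of $M_m(Q(S))$ is PI.
\end{lem}

\begin{proof}
Write the entries of a finite set of generators of $B$ as fractions. The
numerators and denominators generate a PI subalgebra $S'$ of $S$. Then
$B\subseteq M_m(Q(S'))$, and this matrix ring is PI by (A).
\end{proof}

Next we bound the growth of a centralizer. The bound and inequality
\eqref{eq:product} come from \cite[Lemma 2.2]{Be}. The device of regarding the
centralizer as an algebra over $k(x)$ is also known; compare \cite{BSm,SZ}.

\begin{lem}\label{lem:centralizer}
Let $R$ be a non-PI domain with a frame $V$ such that $\dim_kV^n\le cn^2$ for
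all $n\ge1$. Let $x\in V$ be transcendental over $k$, and let $C$ be its
centralizer in $R$. Then $\dim_k(V^n\cap C)\le4cn$ for all $n\ge1$.
\end{lem}

\begin{proof}
Let $E$ be any division subalgebra of $Q(R)$. Choose $a_1,\dots,a_s\in V^n$
forming a basis of the right $E$-vector space $V^nE$. The sum
$\sum_i a_i(V^n\cap E)$ is direct and lies in $V^{2n}$, so
\begin{equation}\label{eq:product}
\dim_E(V^nE)\cdot\dim_k(V^n\cap E)\le4cn^2.
\end{equation}

First take $E$ to be the field $K=k(x)$. Since $1,x,\dots,x^n\in V^n$, we get
$\dim_K(V^nK)\le4cn$. Let $C'$ be a finitely generated subalgebra of $C$, with a
frame $U\subseteq V^j$. As $K$ commutes with $C'$, the domain $C'K$ is a
$K$-algebra with frame $UK$, and $(UK)^n\subseteq V^{jn}K$. Thus $C'K$ has GK
dimension at most one over $K$, and $C'$ is PI by (C).

Now take $E=Q(C)$. If $RE$ had finite dimension $m$ over $E$, left
multiplication would embed $R$ in $\operatorname{End}_E(RE)\cong M_m(E)$, and $R$
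would be PI by Lemma \ref{lem:local}. So $RE$ is infinite-dimensional. An
equality $V^{n+1}E=V^nE$ would give $RE=V^nE$, so the spaces $V^nE$ increase
strictly. Hence $\dim_E(V^nE)\ge n+1$, and \eqref{eq:product} gives the result.
\end{proof}

The prime images of GK dimension one will be handled by linear algebra.

\begin{lem}\label{lem:matrix}
Let $F$ be a field and let $x\in M_d(F)$. There is a nonzero left ideal $L$ of
$M_d(F)$ with $L\cap[x,M_d(F)]=0$.
\end{lem}

\begin{proof}
We use the classical fact that the space of row vectors is cyclic over the
centralizer of $x$. Indeed, by the rational canonical form, this space has a
direct summand $wF[x]$, as an $F[x]$-module, that is free of rank one over
$F[x]$. Given any row vector $w'$, there is therefore an $F[x]$-endomorphism
sending $w$ to $w'$. In other words, $w'=wg$ for some matrix $g$ commuting with
$x$.

Let $L$ consist of the matrices $vw$ with $v$ a column vector. If $vw=[x,b]$,
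then for every row vector $w'=wg$ as above,
\[
w'v=\tr(vwg)=\tr([x,b]g)=\tr([x,bg])=0.
\]
Hence $v=0$.
\end{proof}

We can now prove an explicit form of \cite[Theorem 2.7]{Be}. Let $\bar k$ be an
algebraic closure of $k$, and write $\overline R=R\otimes_k\bar k$, regarded as
an algebra over $\bar k$.

\begin{thm}\label{thm:finite}
Under the hypotheses of Lemma \ref{lem:centralizer}, the algebra $\overline R$
has at most $6c$ prime ideals $P$ with $\GK\overline R/P=1$.
\end{thm}

\begin{proof}
Let $P_1,\dots,P_r$ be distinct such primes. Put $W=V\otimes_k\bar k$, and let
$h(n)$ be the $\bar k$-dimension of the image of $W^n$ in
$\overline R/[x,\overline R]$. We bound $h$ from both sides.

The map $[x,\cdot\,]\colon V^n\to V^{n+1}$ has kernel $V^n\cap C$. Its rank is
unchanged by extension of scalars, so Lemma \ref{lem:centralizer} gives
\begin{equation}\label{eq:upper}
h(n+1)\le\dim_kV^{n+1}-\dim_k[x,V^n]\le\dim_kV^{n+1}-\dim_kV^n+4cn
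\qquad(n\ge1).
\end{equation}

For the lower bound, put $B_i=\overline R/P_i$. By (C), $Q(B_i)$ is a matrix ring
over a field. So Lemma \ref{lem:matrix} provides a nonzero left ideal $L_i$ of
$Q(B_i)$ with $L_i\cap[x,Q(B_i)]=0$. Clearing central denominators shows that
$L_i\cap B_i\ne0$. By (B), no $P_j$ with $j\ne i$ is contained in $P_i$, so the
ideal $J_i=\bigcap_{j\ne i}P_j$ has nonzero image in $B_i$. Since $B_i$ is prime,
$J_i(L_i\cap B_i)\ne0$. We can therefore choose $\ell_i\in J_i$ whose image in
$B_i$ is a nonzero element of $L_i$. Fix $m\ge1$ with
$\ell_1,\dots,\ell_r\in W^m$.

The left ideal $B_i\ell_i$ is infinite-dimensional, because it contains a copy of
the centre of $B_i$. The images of $\bar k\ell_i,W\ell_i,W^2\ell_i,\dots$ in $B_i$
thus increase strictly. Given $n\ge0$, we may then choose a subspace
$U_i\subseteq W^n\ell_i$ of dimension $n+1$ with $U_i\cap P_i=0$. Suppose that
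\[
u_1+\dots+u_r\in[x,\overline R],\qquad u_i\in U_i.
\]
Modulo $P_i$, the terms $u_j$ with $j\ne i$ vanish. So the image of $u_i$ lies in
$L_i\cap[x,Q(B_i)]=0$, and $u_i=0$. This proves that
\begin{equation}\label{eq:lower}
h(n+m)\ge r(n+1)\qquad(n\ge0).
\end{equation}

Together, \eqref{eq:upper} and \eqref{eq:lower} give
$r(n-m)\le\dim_kV^{n+1}-\dim_kV^n+4cn$ for $n\ge m$. Summing over $m\le n<N$
yields $\frac12rN^2+O(N)\le cN^2+2cN^2$. Hence $r\le6c$.
\end{proof}

\begin{cor}\label{cor:element}
Let $R$ be a non-PI domain with a frame $V$ such that $\dim_kV^n=O(n^2)$. If $R$
is not a division algebra, then it contains an element $y$, transcendental over
$k$, such that $I\cap k[y]\ne0$ for every nonzero ideal $I$ of $R$.
\end{cor}

\begin{proof}
In a domain, every nonzero nonunit is transcendental over $k$. Let $x$ be such an
element. Enlarging $V$ to contain $x$ preserves the growth hypothesis. So by
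Theorem \ref{thm:finite}, $\overline R$ has only finitely many primes
$P_1,\dots,P_r$ with quotient of GK dimension one (possibly $r=0$). Each
$\overline R/P_i$ is PI and $R$ is not, so there is a nonzero $y_i\in P_i\cap R$.
The product $y=xy_1\cdots y_r$ is a nonzero nonunit of $R$, and hence is
transcendental.

Suppose that $I$ is a nonzero ideal with $I\cap k[y]=0$. Then
$(I\otimes_k\bar k)\cap\bar k[y]=0$. By Zorn's lemma, choose an ideal
$P\supseteq I\otimes_k\bar k$ of $\overline R$ that is maximal subject to
$P\cap\bar k[y]=0$. It is prime, since $\bar k[y]\setminus\{0\}$ is closed under
multiplication. By (B),
\[
1=\GK\bar k[y]\le\GK\overline R/P\le\GK R/I\le1.
\]
So $P$ is one of the $P_i$, and $y\in P$. This contradicts $P\cap\bar k[y]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ be an algebra as in the theorem, over the uncountable field $k$, and
assume that $A$ is not PI. By (B) and (C), every nonzero primitive ideal of $A$
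has finite codimension. It therefore suffices to find an infinite-dimensional
simple $A$-module.

Write $Q(A)=M_m(D)$ as in (D). By Lemma \ref{lem:local}, the domain $A\cap D$ has
a finitely generated subalgebra $R$ that is not PI. Being a subalgebra of $A$, it
has at most quadratic growth. If $R$ is a division algebra, then every nonzero
$A$-module contains a copy of $R$ and is infinite-dimensional, so we are done.
Otherwise, take $y\in R$ as in Corollary \ref{cor:element}.

For $d\ge1$, let $I_d$ be the ideal of elements of $R$ that annihilate all
$d$-dimensional $A$-modules. It contains the values on $R$ of every polynomial
identity of $M_d(k)$, so it is nonzero. Hence $p_d(y)\in I_d$ for some nonzero
polynomial $p_d\in k[t]$. Only countably many $\lambda\in k$ are roots of some
$p_d$. Moreover, the elements $(y-\lambda)^{-1}$ of the field $k(y)\subseteq D$
are linearly independent over $k$, so only countably many of them lie in the
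countable-dimensional algebra $A$.

We can thus choose $\lambda\in k$ such that $(y-\lambda)^{-1}\notin A$ and
$p_d(\lambda)\ne0$ for all $d$. Then $A(y-\lambda)$ is a proper left ideal, and it
lies in a maximal left ideal $L$. In the simple module $A/L$, the vector $1+L$ is
an eigenvector of $y$ with eigenvalue $\lambda$. So no $p_d(y)$ annihilates
$A/L$, and $A/L$ is infinite-dimensional.
\end{proof}

\section{Concluding remarks}

Uncountability of $k$ was used only to choose $\lambda$. Theorem
\ref{thm:finite} and Corollary \ref{cor:element} hold over every field, but we do
not settle Small's question for countable fields. The quadratic upper bound on
growth is essential to the proofs of Lemma \ref{lem:centralizer} and Theorem
\ref{thm:finite}, so the argument also leaves open the case of GK dimension two
without quadratic growth.

At the end of \cite{Be}, Bell notes that his method bounds the number of primes
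$P$ with $\GK R/P=1$ in terms of the growth constant, and asks for the best
bound. Under the hypotheses of Lemma \ref{lem:centralizer}, the bound $6c$ holds
for $R$ as well as for $\overline R$. Indeed, given such a prime $P$ of $R$, fact
(C) supplies $z\in R$ that is transcendental modulo $P$. As in the proof of
Corollary \ref{cor:element}, there is a prime $P'\supseteq P\otimes_k\bar k$ of
$\overline R$ with $P'\cap\bar k[z]=0$ and $\GK\overline R/P'=1$. The ideal
$P'\cap R$ contains $P$ and has infinite codimension, so it equals $P$ by (B).
Distinct primes $P$ therefore give distinct primes $P'$. We do not claim that the
constant $6$ is optimal.

\end{document}
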